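\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title{Integral calculations in fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf invariants, Malcev Lie algebras, polynomial functions on groups, lower central series, Magnus expansion, finite $p$-groups}
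\subjclass[2020]{20F40, 20F14, 20C07, 55Q25, 57M05}

\begin{abstract}
Gadish, Ozbek, Sinha and Walter proved that rational Hopf invariants form a universal dual to the Malcev Lie algebra of a fundamental group. We extend the universality of Hopf invariants to arbitrary coefficients. A function from any group to any abelian group is a Hopf invariant exactly when it is polynomial and satisfies $f(g^n)=nf(g)$, and a function of degree $m$ needs weight at most $m^{O(\log m)}$. Consequently Hopf invariants modulo $\Z$ detect the lower central series of a finitely generated group, torsion included. Weight $k$ detects $k$-fold commutators at primes larger than $k$, while at every other prime no bound in terms of $k$ suffices. Infinite series of Hopf invariants detect every nontrivial element of a finitely generated group.
\end{abstract}

\maketitle

\section{Introduction}

How much of a group can be read from linear functions of the logarithm? Over the rational numbers, Gadish, Ozbek, Sinha and Walter \cite{GOSW} give a complete answer. They pull back a Harrison cocycle of a space along a loop and evaluate it on the circle, obtaining a Hopf invariant of the loop. Their main theorem says that these invariants form the universal Lie coalgebraic dual of the Malcev Lie algebra of the fundamental group. It follows that Hopf invariants decide whether \emph{some power} of a word lies in a given term of the lower central series.

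Passing to a power discards all torsion. A finite group, for instance, has no nonzero rational Hopf invariants. However, the Hopf invariants of a free group take fractional values, and an invariant may fail to respect the relations of a presented group and yet respect them modulo $\Z$. This suggests the following.

\begin{question}\label{question}
Which functions on a group are Hopf invariants modulo $\Z$, or with other coefficients? Do they detect the lower central series itself?
\end{question}

At large primes the Lazard correspondence supplies enough invariants. At small primes the denominators of the Baker--Campbell--Hausdorff series prevent that correspondence from being defined. We answer both parts of the question at all primes, and the invariants we need are built from those denominators.

Section~\ref{intro:universal} states the universal property and Section~\ref{intro:comb} its consequences for presented groups. A reader who wants to see the mechanism first can turn to the dihedral group in Section~\ref{dihedral}.

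\subsection{Universality with arbitrary coefficients}\label{intro:universal}

Let $F$ be a free group and $I$ the augmentation ideal of its group ring. Put
\[
\log_N w=\sum_{j=1}^N\frac{(-1)^{j+1}}{j}(w-1)^j\ \in\ \Q[F]/I^{N+1},
\]
and let $\Lambda_N(F)$ be the additive group generated by these elements. When $F$ has finite rank, the rational Hopf invariants of weight $\le N$ are the linear functions of $\log_N w$, by \cite[Theorems 1.5 and 4.2]{GOSW}. So the following is their natural extension to other coefficients.

\begin{definition}\label{def:hopf}
Let $G$ be a group, presented as a quotient of a free group $F$, and let $A$ be an abelian group. A function $f\colon G\to A$ is a {\bf Hopf invariant of weight $\le N$} if its pullback to $F$ is $\lambda\circ\log_N$ for some homomorphism $\lambda\colon\Lambda_N(F)\to A$.
\end{definition}

The notion does not depend on the presentation. For $G$ finitely generated and $A=\Q$ it gives the invariants of \cite{GOSW}. For $A=\Q/\Z$ it gives the rational Hopf invariants of $F$ whose values modulo $\Z$ descend to $G$.

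Hopf invariants have two evident properties. They are {\bf homogeneous}, meaning that $f(g^n)=nf(g)$ for all $g\in G$ and $n\in\Z$. They are also {\bf polynomial}: the linear extension of $f$ to $\Z[G]$ kills a power of the augmentation ideal. We say $f$ has {\bf degree $\le m$} if it kills the $(m+1)$-st power. Our main theorem is that there is no other constraint.

\begin{theorem}[Universality]\label{thm:main}
Let $G$ be any group and $A$ any abelian group. A function $f\colon G\to A$ is a Hopf invariant if and only if it is homogeneous and polynomial. A homogeneous function of degree $\le m$ is a Hopf invariant of weight at most
\[
\mu(m)=\bigl\lfloor m^{25\log_2 m}\bigr\rfloor .
\]
\end{theorem}

Every element of a conilpotent Lie coalgebra with a Lie pairing, in the sense of \cite{GOSW}, gives a homogeneous polynomial function on $G$. Thus for $A=\Q$ and $G$ finitely generated, Theorem~\ref{thm:main} restates the universality in \cite[Theorem 1.5]{GOSW}, and in that case the weight equals the degree. The new content is in torsion coefficients, where the rational argument breaks down: for every $m\ge3$ there are homogeneous functions of degree $\le m$ that need weight larger than $m$ (Proposition~\ref{prop:rise}).

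\subsection{The lower central series}\label{intro:comb}

Write $\gamma_1G=G$ and $\gamma_{k+1}G=[\gamma_kG,G]$. A Hopf invariant has {\bf depth $\le k$} if it factors through $G/\gamma_{k+1}G$. Weight $\le k$ implies depth $\le k$, and for rational invariants the two conditions agree. For a finitely presented group, the invariants of given weight and depth are found by integer linear algebra (Section~\ref{lifting}). The next theorem removes the power from \cite[Theorem 1.15]{GOSW}.

\begin{theorem}\label{thm:lcs}
Let $G$ be finitely generated. Two elements have the same image in $G/\gamma_{k+1}G$ if and only if all $\Q/\Z$-valued Hopf invariants of depth $\le k$ agree on them. In particular, an element lies in $\gamma_{k+1}G$ if and only if all these invariants vanish on it. For given $G$ and $k$, invariants of bounded weight suffice.
\end{theorem}

One would like to replace depth by weight here, or at least to bound the weight in terms of $k$. We determine exactly the primes at which this is possible.

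\begin{theorem}\label{thm:sharp}
Let $k\ge1$.
\begin{enumerate}
\item Suppose $G$ is finitely generated and all $\Q/\Z$-valued Hopf invariants of weight $\le k$ vanish on $g$. Then the image of $g$ in $G/\gamma_{k+1}G$ has finite order, divisible only by primes $\le k$.
\item For every prime $p\le k$ and every $N$, there is a finite $p$-group of class $\le k$ with a nontrivial element on which all Hopf invariants of weight $\le N$ vanish.
\end{enumerate}
\end{theorem}

Part (1) is a direct consequence of the Lazard correspondence. The examples for part (2) also show that finite generation is necessary in Theorem~\ref{thm:lcs}.

A single Hopf invariant sees only a nilpotent quotient. Infinite sums are proposed in \cite[Section 5.9]{GOSW} as a way past this limit, with one example. We describe the functions on a group that such sums represent.

\begin{theorem}\label{thm:series}
Let $G$ be a quotient of a free group $F$ of finite rank, and let $A$ be $\Q$ or $\Q/\Z$. A function $f\colon G\to A$ is homogeneous if and only if its pullback to $F$ is the image in $A$ of a series $\sum_i T_i$ of rational Hopf invariants of $F$ such that
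\begin{itemize}
\item $T_i$ involves only weights in $(n_{i-1},n_i]$, for some sequence $0=n_0<n_1<\cdots$;
\item on each word, only finitely many $T_i$ are nonzero.
\end{itemize}
Such series detect every nontrivial element of $G$ when $A=\Q/\Z$, and exactly the elements of infinite order when $A=\Q$.
\end{theorem}

\subsection{Relation to other work and open questions}

Rational Hopf invariants of loops descend from Chen's integrals \cite{Chen}, the Hopf invariants of Sinha and Walter \cite{SW}, and the letter linking of Monroe and Sinha \cite{MS}. Polynomial functions on groups were introduced by Passi \cite{Passi}.

The closest integral theory is Gadish's letter braiding \cite{Gadish}. It obtains \emph{all} polynomial functions on a finitely generated group, with values in a principal ideal domain, from the associative bar construction. That theory is dual to the group ring and detects torsion through the dimension series. It leaves open what the much smaller supply of Lie invariants can do outside characteristic zero, and Theorem~\ref{thm:main} settles this. The wish to discard the redundant bar classes over other coefficients is also voiced in \cite{FGKSW}. Porter and Suciu \cite{PS} study integral nilpotent quotients through the different framework of binomial cup-one algebras.

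Tursunbaev \cite{Tur} has recently proved Plotkin's conjectures on dimension subgroups. His theorem implies that $\Q/\Z$-valued polynomial functions of degree $\le (k+1)^2/4$ separate the elements of any group of class $k$. Theorem~\ref{thm:sharp}(2) shows that the analogous statement for Hopf invariants is false, whatever the bound. We do not use his result.

Our proof has several precedents. Differentiating $M(w^s)$ at $s=0$ is the action of the first Eulerian idempotent \cite[Chapter 3]{Reu}. The reduction to small rank uses the cross-effects of Eilenberg and Mac Lane \cite{EM}. The approximation in Lemma~\ref{lem:extend} is the noncommutative form of Mahler's \cite{Mahler}. Malestein and Putman \cite{MP} used leading terms of $p^k$-th powers to produce polynomial functions on the mod $p$ abelianization of a free group, and that idea prompted our use of such powers. The main new step is Lemma~\ref{lem:root}, which recovers the higher terms of a series linearly from a high power of it.

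Three things are not settled here. First, the least possible value of $\mu(m)$ lies between $m+1$ and our quasi-polynomial bound for $m\ge 3$, and we do not know whether it is polynomial. Second, our universal property concerns functions, and we construct no cobracket on invariants with torsion coefficients. Third, the series of Theorem~\ref{thm:series} live on a wedge of circles and are summed in blocks. We do not claim that they extend to cocycles on a presentation complex.

\section{Definitions}\label{sec:def}

\subsection{Polynomial and homogeneous functions}

We always extend a function $f\colon G\to A$ linearly to $\Z[G]$. Write $I_G$, or just $I$, for the augmentation ideal. Let $J_G\subset\Z[G]$ be the additive group spanned by the elements $g^n-n\cdot g$ for $g\in G$ and $n\in\Z$. The homogeneous functions of degree $\le m$ are then the homomorphisms out of $\Z[G]/(I^{m+1}+J_G)$. A homogeneous function satisfies
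\begin{equation}\label{eq:differences}
f(1)=0\qquad\text{and}\qquad f\bigl((g-1)^j\bigr)=0\quad\text{for }j\ge2,
\end{equation}
because the higher differences of the linear function $n\mapsto f(g^n)$ vanish.

Pulling back along a homomorphism does not increase degree. The diagonal $G\to G^n$ sends $I^k$ into the sum of the $I^{k_1}\otimes\dots\otimes I^{k_n}$ with $\sum k_i=k$. This has two consequences. The degree of a product of ring-valued functions is at most the sum of the degrees. Also, for $n\ge0$ the linear extension of $g\mapsto g^n$ preserves each $I^k$.

Let $F$ be free on finitely many generators $x_s$, and put $X_s=x_s-1$. For a word $\alpha$ in the letters $X_s$, let $X_\alpha\in\Z[F]$ be the corresponding product. By Magnus's theorem \cite[Chapter 5]{MKS}, the $X_\alpha$ with $|\alpha|\le N$ form a basis of $\Z[F]/I^{N+1}$. We identify $w\in F$ with its Magnus expansion, and write $c_\alpha$ for the coefficient of $\alpha$ in a noncommutative power series. The functions of degree $\le N$ on $F$ are the combinations of the $c_\alpha$ with $|\alpha|\le N$, and for such a function $f=\sum f(X_\alpha)c_\alpha$.

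\subsection{Hopf invariants with coefficients}

For $M\colon F\to\Q$ of degree $\le N$ we write
\begin{equation}\label{eq:Mlog}
M(\log w)=\sum_{j=1}^N\frac{(-1)^{j+1}}{j}\,M\bigl((w-1)^j\bigr).
\end{equation}
These functions of $w$ are the rational Hopf invariants of $F$ of weight $\le N$. Since $F$ has finite rank, $\Lambda_N(F)$ is a lattice in the free class $N$ Lie algebra over $\Q$ on the elements $\log x_s$. Hence every $A$-valued Hopf invariant of $F$ is a finite sum $\sum T_i\,a_i$, where $a_i\in A$ and the $T_i$ are Hopf invariants in the sense of \cite{GOSW} that take integer values. Topologically, an $A$-valued Hopf invariant of a finite complex is such a combination of Harrison classes of the one-skeleton, whose value on a loop depends only on its homotopy class in the whole complex.

The map $\log_N$ is natural in free groups, and any homomorphism from a free group to $G$ lifts to $F$. So Definition~\ref{def:hopf} is independent of the presentation, and Hopf invariants pull back along homomorphisms without increase of weight.

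For $F$ of any rank, let
\[
K_N(F)=\ker\bigl(\log_N\colon\Z[F]\to\Lambda_N(F)\bigr)
\]
be the group of integral linear relations among truncated logarithms. A function on $F$ is a Hopf invariant of weight $\le N$ exactly when it kills $K_N(F)$.

\begin{proposition}\label{prop:easy}
We have $I^{N+1}+J_F\subset K_N(F)$. Thus a Hopf invariant of weight $\le N$ on any group is homogeneous and of degree $\le N$.
\end{proposition}

\begin{proof}
The identity $\log_N(w^n)=n\log_Nw$ gives $J_F\subset K_N(F)$. The linear extension of $\log_N$ is a rational combination of the maps $w\mapsto w^n$ with $0\le n\le N$, followed by reduction modulo $I^{N+1}$. Each of these maps preserves $I^{N+1}$. For the last statement, $I_F^{N+1}$ and $J_F$ map onto $I_G^{N+1}$ and $J_G$.
\end{proof}

We write $\Zp$ for the integers localized at a prime $p$, and identify the $p$-primary summand of $\Q/\Z$ with $\Q/\Zp$.

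\section{Central example: the denominators of the logarithm}

\subsection{The dihedral group of order eight}\label{dihedral}

Let $F=\langle x,y\rangle$, and put $a=c_X$, $b=c_Y$ and $c=c_{XY}$. Modulo $2$, these are the entries of a homomorphism from $F$ onto the group $D$ of unitriangular $3\times3$ matrices over $\mathbb F_2$. This group is dihedral of order eight. Its center is generated by $z=(xy)^2$, where $(a,b,c)\equiv(0,0,1)$.

Although $D$ has class two, weight two does not detect $z$. A rational Hopf invariant of weight $\le2$ has the form $T=\alpha a+\beta b+\gamma(c-ab/2)$. Replacing $w$ by $x^2w$ changes $T$ by $2\alpha+\gamma b$, and replacing it by $y^2w$ changes $T$ by $2\beta-\gamma a$. So if $T$ descends modulo $\Z$, then $2\alpha$, $2\beta$ and $\gamma$ are integers. It follows that $T(z)=2T(xy)=2\alpha+2\beta+\gamma$ is an integer.

Now take $T(w)=3c_{XYXY}(\log w)$, of weight four. With $u=w-1$, formula \eqref{eq:Mlog} gives
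\[
T(w)\equiv\tfrac12c_{XYXY}(u^2)+\tfrac14c_{XYXY}(u^4)=\tfrac12\bigl(a\,c_{YXY}+c^2+b\,c_{XYX}\bigr)+\tfrac14a^2b^2\pmod\Z .
\]
The product rule for Magnus coefficients \cite{CFL} gives $ac=2c_{XXY}+c_{XYX}+c$ and $bc=2c_{XYY}+c_{YXY}+c$. Therefore
\[
T(w)\equiv\tfrac12(a+b+1)c+\tfrac14a^2b^2\pmod\Z .
\]
The right side depends only on $a,b,c$ modulo $2$. So $T$ descends to $D$ modulo $\Z$, and $T(z)\equiv\frac12$.

In this example the terms $u^q/q$ of the logarithm, with $q$ a power of $p$, carry information about $u$ in low degrees. We show next that on words with $x$-exponent sum one they carry all of it.

\subsection{Extracting roots linearly}

\begin{lemma}[Root Lemma]\label{lem:root}
Let $\Bbbk$ be a field and $\{X\}\sqcup\mathcal Y$ a finite alphabet. Let $\mathcal U$ be the set of series in $\Bbbk\langle\langle X,\mathcal Y\rangle\rangle$ that become $X$ when all letters of $\mathcal Y$ are set to zero. Let $n\ge1$ and $q\ge2n$. For each word $\alpha$ with $1\le|\alpha|\le n$ there is a linear functional $M_\alpha$ with
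\[
c_\alpha(u)=M_\alpha(u^q)\qquad\text{for all }u\in\mathcal U .
\]
It is a combination of coefficients $c_\omega$, where $|\omega|<q+n$ and $\omega$ has at most $n$ letters from $\mathcal Y$.
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_r$ be the letters of $\alpha$ that lie in $\mathcal Y$, in order and with repetition. Put $e=|\alpha|-1$. Then $r\le n$ and $e<n$.

Take commuting variables $t_0,\dots,t_r$, and consider matrices over $\Bbbk[[t_0,\dots,t_r]]$ with rows and columns indexed by $0,\dots,r$. Define a continuous representation $\theta$ as follows. It sends $X$ to $\mathrm{diag}(t_0,\dots,t_r)$, and sends $Y\in\mathcal Y$ to the sum of the matrix units $E_{i-1,i}$ over those $i$ with $Y_i=Y$. For any series $v$, the corner entry is
\[
\theta(v)_{0r}=\sum_{j_0,\dots,j_r\ge0} c_{X^{j_0}Y_1X^{j_1}\cdots Y_rX^{j_r}}(v)\;t_0^{j_0}\cdots t_r^{j_r}.
\]

For $u\in\mathcal U$, the matrix $U=\theta(u)$ is upper triangular with distinct diagonal entries $t_0,\dots,t_r$. Put $\Delta_i=\prod_{j\ne i}(t_i-t_j)$, which is homogeneous of degree $r$. Lagrange interpolation gives, for $k\ge1$,
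\begin{equation}\label{eq:lagrange}
U^k=\sum_{i=0}^r\frac{t_i^k}{\Delta_i}\prod_{j\neq i}(U-t_j).
\end{equation}
Let $B_i$ be the degree $e$ part of the corner entry of $\prod_{j\ne i}(U-t_j)$. Let $P_k$ be the degree $k+e-r$ part of $(U^k)_{0r}$. Clearing denominators in \eqref{eq:lagrange} and comparing homogeneous parts, we get
\begin{equation}\label{eq:Pk}
P_k=\sum_{i=0}^r\frac{t_i^kB_i}{\Delta_i}.
\end{equation}
The coefficients of $P_k$ are the coefficients in $u^k$ of the words of length $k+e$ whose letters from $\mathcal Y$ are $Y_1,\dots,Y_r$. In particular $c_\alpha(u)$ is a coefficient of $P_1$.

Fix $i$. By \eqref{eq:Pk},
\[
\Delta_iP_q-t_i^qB_i=\sum_{j\neq i}t_j^q\,B_j\,\frac{\Delta_i}{\Delta_j}.
\]
As a rational function of $t_i$, each term on the right has degree at most $e+r-1<q$. The left side is a polynomial, so it too has degree less than $q$ in $t_i$. Thus $B_i$ is the quotient when $\Delta_iP_q$ is divided by $t_i^q$ with remainder. This expresses $B_i$ as a $\Bbbk$-linear function of $P_q$, by a rule that does not depend on $u$.

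Substituting into \eqref{eq:Pk} with $k=1$ gives a fixed $\Bbbk$-linear map to $\Bbbk(t_0,\dots,t_r)$ that takes $P_q$ to $P_1$ for every $u\in\mathcal U$. Compose it with any linear extension to $\Bbbk(t_0,\dots,t_r)$ of the functional that reads off the required coefficient. The result is $M_\alpha$.
\end{proof}

\subsection{Words whose exponent sum is a unit}

\begin{proposition}\label{prop:unit}
Let $F$ be free on a finite basis containing $x$, and let $a\colon F\to\Z$ be the exponent sum of $x$. Let $f\colon F\to\Fp$ be homogeneous of degree $\le n$, where $n\ge1$, and suppose $f(w)=0$ whenever $p\mid a(w)$. Then there is $M\colon F\to\Z$ of degree $\le(2p+1)n$ with
\[
M(\log w)\equiv f(w)/p\pmod{\Zp}\qquad\text{for all }w\in F.
\]
\end{proposition}

\begin{proof}
Let $q$ be the least power of $p$ with $q\ge2n$, so that $p\le q<2pn$. Let $\mathcal Y$ be the set of Magnus letters other than $X=x-1$. Write $f=\sum_{1\le|\alpha|\le n}f_\alpha c_\alpha$ and apply Lemma~\ref{lem:root} over $\Fp$. Lift $\sum f_\alpha M_\alpha$ to an integer combination $M_0$ of the same coefficients $c_\omega$. Its degree is less than $q+n$, and so less than $2q$.

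Put $T(w)=(-1)^{q+1}q\,M_0(\log w)$ and $u=w-1$. For $1\le j<2q$ with $j\ne q$ we have $q/j\in p\Zp$. So by \eqref{eq:Mlog} the function $T$ takes values in $\Zp$, and
\[
T(w)\equiv M_0(u^q)\pmod p .
\]
We show that $T\equiv f$ modulo $p$. Setting the letters of $\mathcal Y$ to zero turns $u$ into $(1+X)^{a(w)}-1$. There are three cases.

If $a(w)=1$, then $u$ modulo $p$ lies in $\mathcal U$. Hence $M_0(u^q)\equiv f(u)=f(w)$.

If $p\mid a(w)$, then $(1+X)^{a(w)}-1$ is divisible by $X^2$ modulo $p$. Consider a word that occurs in $u^q$ modulo $p$ and has at most $n$ letters from $\mathcal Y$. At least $q-n$ of the $q$ factors that produce it are pure powers of $X$. Its length is therefore at least $2(q-n)+n\ge q+n$. Hence $M_0(u^q)\equiv0=f(w)$.

Finally let $a(w)$ be prime to $p$. Both $f$ and $T\bmod p$ are homogeneous $\Fp$-valued functions of degree less than $2q$. Modulo $p$ we have $x^{pq}-1=X^{pq}\in I^{2q}$, so both are unchanged by right multiplication by powers of $x^{pq}$. Choose $j$ with $ja(w)\equiv1\pmod{pq}$ and put $w'=w^jx^{1-ja(w)}$. Then $a(w')=1$, so
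\[
jf(w)=f(w')\equiv T(w')\equiv jT(w)\pmod p .
\]
As $j$ is prime to $p$, we get $f(w)\equiv T(w)$.

The function $M=(-1)^{q+1}(q/p)M_0$ now has the required properties.
\end{proof}

\section{Structural theorems}

We reach all words by induction along the $p$-Frattini series. A Hopf invariant of the Frattini subgroup extends approximately to the whole group, and Proposition~\ref{prop:unit} corrects the error. Universality follows, and then the detection of the lower central series.

\subsection{The Frattini series}

Fix a prime $p$. Put $\Phi(F)=[F,F]F^p$, and let $\Phi^t(F)$ be its $t$-th iterate. These subgroups are preserved by all homomorphisms. If $F$ is free of finite rank, so is each $\Phi^t(F)$.

\begin{lemma}\label{lem:vanish}
Suppose $s\geq 1$ and $p^s\le m$. If $f\colon F\to\Z/p^s$ has degree $\le m$ and $f(1)=0$, then $f$ vanishes on $\Phi^t(F)$ for some $t\le2\log_2m$.
\end{lemma}

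\begin{proof}
The function $f$ factors linearly through the ring $R=(\Z/p^s)[F]/I^{m+1}$. If a subgroup maps into $1+\mathfrak a$ for an ideal $\mathfrak a$ of $R$, then $\Phi$ of that subgroup maps into $1+p\mathfrak a+\mathfrak a^2$. So $\Phi^r(F)$ maps into $1+pR+I^{2^r}$. Take the least $r$ with $2^r>m$. Then $\Phi^r(F)$ maps into $1+pR$, and $\Phi^{r+j}(F)$ maps into $1+p^{j+1}R$. Thus $t=r+s-1$ works, and $2^t\le2m\cdot2^{s-1}\le m^2$.
\end{proof}

\begin{lemma}[Extension Lemma]\label{lem:extend}
Let $F$ be free of rank $d$, let $H=\Phi(F)$, and let $M_H\colon H\to\Z$ have degree $\le N$. Suppose that positive integers $L$ and $v$ satisfy
\[
\bigl(d(p-1)+1\bigr)(N+1)\,v\le L\le2^v .
\]
Then there is $M\colon F\to\Z$ of degree $\le L$ with $M(\log h)\equiv M_H(\log h)$ modulo $\Zp$ for all $h\in H$.
\end{lemma}

\begin{proof}
Let $\varphi\colon F\to\Z$ be the extension of $M_H$ by zero. Let $\mathfrak h=\Z[F]I_H$ be the kernel of $\Z[F]\to\Z[F/H]$. Since $H$ is normal, $\mathfrak h^{N+1}=\Z[F]I_H^{N+1}$, and $\varphi$ kills this ideal one coset at a time.

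As $F/H\cong(\Z/p)^d$, we have $I_F^{d(p-1)+1}\subset p\Z[F]+\mathfrak h$. Raise this inclusion to the power $N+1$, and then to the power $v$. This gives $I_F^L\subset p^v\Z[F]+\mathfrak h^{N+1}$, so $\varphi(I_F^L)\subset p^v\Z$. Hence
\[
M=\sum_{|\alpha|\le L}\varphi(X_\alpha)\,c_\alpha
\]
is congruent to $\varphi$ modulo $p^v$ on all of $\Z[F]$. For $h\in H$ we have
\[
M(\log h)-M_H(\log h)=\sum_{j=1}^L\frac{(-1)^{j+1}}{j}\,(M-\varphi)\bigl((h-1)^j\bigr),
\]
because $L\ge N$. Each $j$ here is at most $p^v$, so each term lies in $\Zp$.
\end{proof}

To keep the weight independent of the rank we use cross-effects. Let $S$ be a finite basis of $F$. For $s\in S$ let $\varepsilon_s$ be the endomorphism of $F$ that kills $x_s$ and fixes the other generators. For $B\subset S$ define an operator on $\Z[F]$ by
\[
\pi_B=\prod_{s\in B}(1-\varepsilon_s)\prod_{s\notin B}\varepsilon_s .
\]
These are idempotents whose sum is the identity. In the Magnus expansion, $\pi_B$ keeps the monomials whose set of letters is exactly $\{X_s: s\in B\}$. So its image lies in $I^{|B|}$, and a function $f$ of degree $\le m$ satisfies
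\begin{equation}\label{eq:cross}
f=\sum_{|B|\le m}f\circ\pi_B .
\end{equation}
Each summand is pulled back along the retraction of $F$ onto the free group $F_B$ on $B$. The function on $F_B$ from which it comes is an integer combination of pullbacks of $f$ along homomorphisms $F_B\to F$.

\begin{proposition}\label{prop:induction}
Let $p\le m$ and $0\le t\le2\log_2m$, and put $N_t=m^{12t+1}$. Let $F$ be free of finite rank, and let $f\colon F\to\Q/\Zp$ be homogeneous, of degree $\le m$, and zero on $\Phi^t(F)$. Then there is $M\colon F\to\Z$ of degree $\le N_t$ with $f(w)\equiv M(\log w)$ for all $w$.
\end{proposition}

\begin{proof}
We induct on $t$, for all ranks at once. If $t=0$ then $f=0$. Assume the statement for $t$, and let $f$ vanish on $\Phi^{t+1}(F)$, where $t+1\le2\log_2m$.

The hypotheses on $f$ are preserved by integer combinations and by pullback along homomorphisms of free groups, and so is the conclusion. By \eqref{eq:cross} we may therefore assume that $F$ has rank $d\le m$.

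Let $H=\Phi(F)$. The restriction of $f$ to $H$ vanishes on $\Phi^t(H)$. By induction it equals $M_H(\log h)$ modulo $\Zp$, with $M_H$ integer-valued of degree $\le N_t$. Put $v=m^5$ and $L=2m^7N_t$. Since $d(p-1)+1\le m^2$, the first inequality of Lemma~\ref{lem:extend} holds. For the second, $m\ge2$ gives $25(\log_2m)^2\le m^5$, and so
\[
L\le N_{t+1}\le m^{25\log_2m}\le2^v .
\]
We obtain $M_1\colon F\to\Z$ of degree $\le L$ such that $f'(w)=f(w)-M_1(\log w)$ vanishes in $\Q/\Zp$ for all $w\in H$.

The function $f'$ is homogeneous of degree $\le L$. Since $w^p\in H$, we have $pf'(w)=f'(w^p)=0$ for every $w$. Thus $f'=g/p$, where $g\colon F\to\Fp$ is homogeneous, of degree $\le L$, and zero on $H$.

Let $a_1,\dots,a_d$ be the exponent sums modulo $p$, whose common kernel is $H$. Then $g=g_1+\dots+g_d$, where
\[
g_i=g\cdot a_i^{p-1}\prod_{j<i}\bigl(1-a_j^{p-1}\bigr).
\]
The factor multiplying $g$ is unchanged under $w\mapsto w^n$ when $p\nmid n$, and $g(w^n)=0$ when $p\mid n$. So $g_i$ is homogeneous. It vanishes where $a_i=0$, and it has degree at most $L+d(p-1)\le3m^7N_t$.

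Apply Proposition~\ref{prop:unit} to $g_i$, with $x$ the $i$-th generator. It writes $g_i/p$ as $M^{(i)}(\log w)$ modulo $\Zp$, where $M^{(i)}$ is integer-valued of degree at most
\[
(2m+1)\cdot3m^7N_t\le9m^8N_t\le N_{t+1}.
\]
Take $M=M_1+\sum_iM^{(i)}$.
\end{proof}

\subsection{Proof of universality}

We prove Theorem~\ref{thm:main} in the following form, which does not mention coefficients. Informally, it says that the integral linear relations among logarithms all come from $\log w^n=n\log w$.

\begin{theorem}\label{thm:kernel}
For every free group $F$ and every $m\ge1$, we have $K_{\mu(m)}(F)\subset I^{m+1}+J_F$.
\end{theorem}

\begin{proof}
An element of $K_N(F)$ involves only finitely many generators. By retraction it lies in $K_N$ of the free group they generate. So we may assume $F$ has finite rank. Homomorphisms to $\Q/\Z$ separate the elements of $\Z[F]/(I^{m+1}+J_F)$. It therefore suffices to show that each homogeneous $f\colon F\to\Q/\Z$ of degree $\le m$ is a Hopf invariant of weight $\le\mu(m)$.

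Lift the coefficients of $f=\sum f(X_\alpha)c_\alpha$ to $\Q$, obtaining $\tilde f\colon F\to\Q$ of degree $\le m$. By \eqref{eq:differences}, the numbers $\tilde f(1)$ and $\tilde f((w-1)^j)$ for $j\ge2$ are integers. So by \eqref{eq:Mlog} the function
\[
f'(w)=f(w)-\tilde f(\log w)\ \in\ \Q/\Z
\]
is killed by $\lcm(1,\dots,m)$. It is homogeneous of degree $\le m$, and so are its primary components.

A nonzero $p$-primary component takes values in a cyclic group of order $p^s\le m$. By Lemma~\ref{lem:vanish} it vanishes on $\Phi^t(F)$ for some $t\le2\log_2m$. By Proposition~\ref{prop:induction} it is a Hopf invariant of weight at most $m^{12t+1}\le\mu(m)$. The remaining summand $\tilde f(\log w)$ of $f$ has weight at most $m\le\mu(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Proposition~\ref{prop:easy}. For the other, let $f\colon G\to A$ be homogeneous of degree $\le m$. Its pullback to $F$ kills $I^{m+1}+J_F$, and hence kills $K_{\mu(m)}(F)$. So it factors through $\Z[F]/K_{\mu(m)}(F)=\Lambda_{\mu(m)}(F)$.
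\end{proof}

\subsection{Lifting and calculation}\label{lifting}

Let $\Lambda_N(G)$ be the quotient of $\Z[G]$ by the image of $K_N(F)$. The Hopf invariants of $G$ of weight $\le N$ then form the group $\Hom(\Lambda_N(G),A)$. The next statement is the counterpart of the lifting criteria in \cite[Theorem 4.7]{GOSW} and \cite{Gadish}. A word is {\bf positive} if it contains no inverse letters.

\begin{proposition}
Let $G=\langle S\mid R\rangle$ with $S$ finite. The lattice $\Lambda_N(F)$ is generated by the logarithms of positive words of length $\le N$. The group $\Lambda_N(G)$ is its quotient by the elements
\[
\log_N(urv)-\log_N(uv),
\]
where $r\in R$ and $u,v$ are positive words of total length less than $N$.
\end{proposition}

\begin{proof}
Each $X_\alpha$ is an integer combination of positive words of length $\le|\alpha|$, and $\log_N$ kills $I^{N+1}$. This gives the generators. The kernel of $\Z[F]\to\Z[G]$ is the two-sided ideal generated by the elements $r-1$. Modulo $I^{N+1}$ it is spanned by the $X_\alpha(r-1)X_\beta$ with $|\alpha|+|\beta|<N$. This gives the relations.
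\end{proof}

When $R$ is finite, a single Smith normal form therefore yields all Hopf invariants of weight $\le N$ for all coefficient groups. To impose depth $\le k$, add to $R$ the left-normed commutators of $k+1$ generators.

\subsection{Detecting the lower central series}

Homogeneous functions on torsion elements are easy to construct.

\begin{lemma}\label{lem:build}
Let $G$ be a group and $U$ a nonempty union of finite cyclic $p$-subgroups. Any homogeneous function $U\to\Q/\Z$ extends to a homogeneous function on $G$.
\end{lemma}

\begin{proof}
Treat the cyclic $p$-subgroups $C\not\subset U$ by induction on their order. The function is already defined, and is a character, on the unique maximal subgroup of $C$. Extend this character to $C$. The new values are taken on the generators of $C$. These lie neither in $U$ nor in any other cyclic subgroup of order $\le|C|$, so the choices do not conflict. Finally, give an element of finite order the value at its $p$-part, and give an element of infinite order the value zero.
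\end{proof}

\begin{corollary}\label{cor:pgroup}
Every homogeneous function from a finite $p$-group $P$ to $\Q/\Z$ is a Hopf invariant, and these functions separate the elements of $P$.
\end{corollary}

\begin{proof}
Such a function is killed by the exponent of $P$. Some power of $I_P$ lies in $p\Z[P]$, so the function is polynomial and Theorem~\ref{thm:main} applies.

Distinct elements $g,h$ remain distinct in the pushout of the abelian groups $\langle g\rangle$ and $\langle h\rangle$ over their intersection. A character of this pushout separates them. It gives a homogeneous function on $\langle g\rangle\cup\langle h\rangle$, which extends by Lemma~\ref{lem:build}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lcs}]
Let $\Gamma=G/\gamma_{k+1}G$. We must separate the elements of $\Gamma$ by Hopf invariants of bounded weight. As $\Gamma$ is finitely generated and nilpotent, it is residually finite and its torsion subgroup $\tau$ is finite. So $\Gamma$ embeds in $\Gamma/\tau\times P$ for some finite nilpotent quotient $P$.

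The logarithm embeds $\Gamma/\tau$ in its Malcev Lie algebra, which has class $\le k$ \cite[Appendix A]{Quillen}. Hence two distinct elements of $\Gamma/\tau$ are separated by a rational Hopf invariant of weight $\le k$. A suitable rational multiple of it separates them modulo $\Z$. The group $P$ is a product of finite $p$-groups, so by Corollary~\ref{cor:pgroup} finitely many further invariants separate its elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Let $p>k$, and let $P$ be a finite $p$-group quotient of $G/\gamma_{k+1}G$. By the Lazard correspondence \cite{Lazard}, \cite[Chapter 10]{Khukhro}, the set $P$ is a Lie ring $\mathfrak p$ of class $\le k$, and its group law is the Baker--Campbell--Hausdorff product.

Up to weight $k$, the coefficients of that product lie in $\Zp$. So $\Lambda_k(F)$ lies in the free class $k$ Lie algebra over $\Zp$ on the $\log x_s$. Moreover, the Lie homomorphism to $\mathfrak p$ defined by the images of the generators sends $\log_kw$ to the image of $w$. Every additive character of $\mathfrak p$ thus gives a Hopf invariant of weight $\le k$, and so $g$ is trivial in $P$.

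In a finitely generated nilpotent group, an element that dies in all finite $p$-quotients has finite order prime to $p$ \cite{Gruenberg}. This applies for every $p>k$.
\end{proof}

\section{Examples, and the limits of the theory}

\subsection{Finite and pro-$p$ groups}

In the proof of Lemma~\ref{lem:build} each extension can be made in exactly $p$ ways. So by Corollary~\ref{cor:pgroup}, a finite $p$-group with $c$ nontrivial cyclic subgroups has exactly $p^c$ Hopf invariants with values in $\Q/\Z$. For instance $(\Z/p)^2$ has $p^{p+1}$ of them, of which only $p^2$ are homomorphisms.

Passing to the limit gives a Lie analogue of Mahler's approximation theorem.

\begin{corollary}
Let $\widehat F$ be the pro-$p$ completion of a free group $F$ of finite rank. The rational Hopf invariants of $F$ are uniformly dense in the continuous homogeneous functions $\widehat F\to\Q_p$.
\end{corollary}

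\begin{proof}
Hopf invariants are combinations of Magnus coefficients, so they extend continuously to $\widehat F$. Let $f$ be continuous and homogeneous. Modulo $\Z_p$, the function $p^{-v}f$ factors through a finite $p$-group. By Corollary~\ref{cor:pgroup} it is congruent to a rational Hopf invariant $T$ of $F$. Then $|f-p^vT|_p\le p^{-v}$ everywhere.
\end{proof}

\subsection{Groups of class $p$ need unbounded weight}

Let $q=p^e$ with $e\ge1$, and let
\[
G_e=\bigl((\Z/q)[t]/(t^p)\bigr)\rtimes\Z/q,
\]
where the generator of $\Z/q$ acts as multiplication by $1+t$. The action is well defined because $q$ divides $\binom qj$ for $0<j<p$. This is a finite $p$-group of class $p$. For integers $b$ and $s\ge0$, the element $g_b=(b,1)$ satisfies
\begin{equation}\label{eq:power}
g_b^s=\Bigl(b\sum_{j=0}^{p-1}\binom s{j+1}t^j,\ s\Bigr).
\end{equation}
Since $\binom qp$ has $p$-adic valuation $e-1$, the element $z=g_1^q=\bigl(\binom qpt^{p-1},0\bigr)$ is central of order $p$. The case $p=q=2$ is the dihedral group of Section~\ref{dihedral}.

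\begin{proposition}\label{prop:classp}
If $pm^2\le q$, then every homogeneous function on $G_e$ of degree $\le m$ vanishes on $z$.
\end{proposition}

\begin{proof}
By composing with characters we may assume that the function $f$ takes values in $\Q/\Z$. Pull it back to $\Z[t]/(t^p)\rtimes\Z$, where \eqref{eq:power} still holds. Elements of this group are uniquely of the form $y_0^{v_0}\cdots y_{p-1}^{v_{p-1}}x^n$, with $y_j=(t^j,0)$ and $x=(0,1)$. Expand each factor by the binomial series. This shows that $f$ is the reduction modulo $\Z$ of a rational polynomial $P(v_0,\dots,v_{p-1},n)$ of total degree $\le m$, with $P(0)=0$.

By \eqref{eq:power}, $P(g_b^s)$ is a polynomial in $s$ of degree $\le pm$. Write it as $\sum_{j\ge1}\kappa_j\binom sj$. Then $\kappa_1=P(g_b)$, and $\kappa_j\in\Z$ for $j\ge2$ by \eqref{eq:differences}. Its derivative at $s=0$ is $\sum(-1)^{j+1}\kappa_j/j$, and so lies in $P(g_b)+\frac1D\Z$, where $D=\lcm(1,\dots,pm)$. On the other hand, the chain rule and \eqref{eq:power} show that this derivative is an affine function of $b$. Therefore
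\[
P(g_b)=\sum_{j=0}^m\beta_j\binom bj\qquad\text{with }\beta_j\in\tfrac1D\Z\text{ for }j\ge2 .
\]

The $p$-part of $D$ is at most $pm$. For $2\le j\le m$, the $p$-part of $\binom qj$ is at least $q/m\ge pm$. So $\beta_j\binom qj\in\Zp$ for these $j$. The elements $g_q$ and $g_0$ have the same image in $G_e$, so $P(g_q)-P(g_0)\in\Z$, and hence $q\beta_1\in\Zp$. Also $g_0^q=1$ in $G_e$, so $q\beta_0\in\Z$.

Thus $f(z)=qf(g_1)$ is the class of $q(\beta_0+\beta_1)\in\Zp$. It is killed by $p$, and $\Zp/\Z$ has no $p$-torsion. So $f(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Take $G_e$ with $p^e\ge pN^2$, and apply Propositions~\ref{prop:easy} and~\ref{prop:classp}.
\end{proof}

\begin{remark}
For fixed $p$, form the central product of all the $G_e$, identifying their elements $z$. This is a countable group of class $p$ that contains every $G_e$. All its Hopf invariants vanish on $z\ne1$. So Theorem~\ref{thm:lcs} fails without finite generation, although Theorem~\ref{thm:main} does not.
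\end{remark}

\subsection{The weight can exceed the degree}

\begin{proposition}\label{prop:rise}
For each $m\ge3$, the free group of rank $m$ has a homogeneous $\mathbb F_2$-valued function of degree $\le m$ that is not a Hopf invariant of weight $\le m$.
\end{proposition}

\begin{proof}
The ring $\Q[F]/I^{m+1}$ is the truncated tensor algebra on the $\log x_s$. By the Poincar\'e--Birkhoff--Witt theorem it is a direct sum $\bigoplus_j V_j$, where $V_j$ is spanned by $j$-th powers of Lie elements \cite[Chapter 3]{Reu}. The projection $e_j$ onto $V_j$ sends $w\in F$ to $(\log w)^j/j!$.

Let $\pi=\pi_S$, with $S$ the whole basis. This is the projection onto the part that is multilinear in the $\log x_s$, and it commutes with each $e_j$. The lattice $\Gamma_j=\pi e_j(\Z[F])$ spans the multilinear part of $V_j$. Hence $\Gamma_1$ has rank $(m-1)!$, while $\Gamma_2$ has rank
\[
\frac12\sum_{i=1}^{m-1}\binom mi(i-1)!\,(m-i-1)!=(m-1)!\Bigl(1+\frac12+\dots+\frac1{m-1}\Bigr)>(m-1)! .
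\]

Each $\lambda\in\Hom(\Gamma_2,\mathbb F_2)$ gives a function $f=\lambda\pi e_2$ of degree $\le m$ with $f\circ\pi=f$, and distinct $\lambda$ give distinct functions. These are homogeneous, since $e_2(w^n)=n^2e_2(w)$ and $n^2\equiv n$ modulo $2$. But a Hopf invariant of weight $\le m$ with $f\circ\pi=f$ factors through $\Gamma_1$. There are too few of those.
\end{proof}

\subsection{Series of Hopf invariants}

Let $F$ have basis $x_1,\dots,x_d$. Its Malcev Lie algebra is the completed free Lie algebra on the $\log x_s$, graded by bracket length. This grading is dual to the weight grading of Harrison classes on a wedge of circles. Recall that a nontrivial element of $F$ lies in a unique maximal cyclic subgroup, and that two such elements commute exactly when they lie in the same one.

\begin{lemma}\label{lem:independent}
Let $w_1,\dots,w_r\in F$ be nontrivial and pairwise noncommuting.
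\begin{enumerate}
\item The elements $\log w_i$ are linearly independent over $\Q$.
\item If no $w_i$ is a power of a basis element, then no nontrivial linear combination of the $\log w_i$ is a Lie polynomial in the $\log x_s$.
\end{enumerate}
\end{lemma}

For $r=1$, part (2) is a case of the theorem of Friz, Lyons and Seigal on paths with polynomial log-signature \cite{FLS}.

\begin{proof}
(1) Suppose $\sum n_i\log w_i=0$ with $n_i\in\Z$ and $n_1\ne0$. Choose a prime power $p^s>|n_1|$. Free groups are residually finite $p$-groups, so there is a finite $p$-quotient $P$ in which $w_1^{p^s}$ is nontrivial and commutes with none of $w_2,\dots,w_r$. In $P$ we then have $w_1^{p^s}\notin\langle w_i\rangle$ for $i\ge2$, and therefore $\langle w_1\rangle\cap\langle w_i\rangle\subset\langle w_1^{p^{s+1}}\rangle$.

By Lemma~\ref{lem:build} there is a homogeneous $f\colon P\to\Q/\Z$ with $f(w_1)=p^{-s-1}$ and $f(w_i)=0$ for $i\ge2$. By Corollary~\ref{cor:pgroup} it is a Hopf invariant. So $0=\sum n_if(w_i)=n_1p^{-s-1}$ in $\Q/\Z$, a contradiction.

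(2) Suppose $\ell=\sum\lambda_i\log w_i$ is a Lie polynomial of degree $\le D$, with some $\lambda_i\neq0$. Let $\sigma_n$ be the injective endomorphism $x_s\mapsto x_s^n$. It acts on brackets of length $j$ by $n^j$. So the elements $\sigma_n(\ell)$ span a space of dimension at most $D$.

Write $w_i=vcv^{-1}$ in reduced form, with $c$ cyclically reduced. The prefix $vc$ involves at least two basis elements, so all positive powers of $w_i$ begin with the same syllable. The same holds for negative powers. Let $E$ bound the absolute values of the exponents of all these syllables.

The first syllable of a nonzero power of $\sigma_n(w_i)$ then has exponent between $n$ and $En$ in absolute value. If $n'>En$, it follows that $\sigma_n(w_i)$ and $\sigma_{n'}(w_{i'})$ have no common nontrivial power, and so do not commute. Choose $D+1$ values of $n$, each more than $E$ times the previous one. The elements $\sigma_n(w_i)$ are then pairwise noncommuting. By (1), the $D+1$ elements $\sigma_n(\ell)$ are linearly independent, a contradiction.
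\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
A sum of homogeneous functions that is finite at each point is homogeneous. Conversely, let $f\colon G\to A$ be homogeneous. The case $d\le1$ is immediate, so let $d\ge2$. List one generator $w_i$ for each maximal cyclic subgroup of $F$, beginning with $w_i=x_i$ for $i\le d$. Choose $f_i\in\Q$ representing $f(w_i)$.

Let $T_1$ be the weight one invariant with $T_1(x_i)=f_i$ for $i\le d$, and put $n_1=1$. Suppose that $T_1,\dots,T_{j-1}$ have been chosen, and put $r=d+j-1$. By Lemma~\ref{lem:independent}(2), the parts of $\log w_{d+1},\dots,\log w_r$ in weights above $n_{j-1}$ are linearly independent. They remain so after truncation at some weight $n_j$. Hence there is $T_j$, supported in weights $(n_{j-1},n_j]$, that vanishes on $w_{d+1},\dots,w_{r-1}$ and satisfies
\[
T_1(w_r)+\dots+T_j(w_r)=f_r .
\]
It also vanishes on $x_1,\dots,x_d$, whose logarithms have weight one. So the series $\sum T_j$ is finite on each $w_i$, with sum $f_i$. By homogeneity it is finite on every word and represents $f$.

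It remains to construct homogeneous functions that detect a given $g\ne1$. Suppose $g$ has finite order, divisible by a prime $p$. Apply Lemma~\ref{lem:build} to a faithful character of the subgroup generated by the $p$-part of $g$. The resulting function is nonzero on a power of $g$, hence on $g$. No $\Q$-valued homogeneous function can detect such an element.

Suppose $g$ has infinite order. Put $f(h)=i/j$ if $h^j=g^i$ for some integers $i$ and $j\neq0$, and put $f(h)=0$ otherwise. This is a well-defined homogeneous function to $\Q$ with $f(g)=1$, and $f/2$ detects $g$ modulo $\Z$.
\end{proof}

\end{document}
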